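# Tails of distance-regular graphs and antipodal covers of Q-polynomial graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurišić, Terwilliger and Žitnik proved that a minimal idempotent of a distance-regular graph is Q-polynomial if and only if it is a tail, is three-term recurrent, and is nondegenerate. We replace the recurrence by a single equation, and we give a second criterion with no recurrence at all. For diameter at least 8 we also remove nondegeneracy, by determining all exceptions. To do so we classify the antipodal distance-regular graphs of diameter at least 8 whose folded graph is Q-polynomial.

## 1. Results

Let Γ be a distance-regular graph with diameter $d$, valency $k$ and intersection numbers $a_i,b_i,c_i$. Let $E\ne E_0$ be a minimal idempotent, with eigenvalue $\theta$ and cosine sequence $\sigma_i=\theta_i^*/\theta_0^*$. Then $E$ is called

* a *tail* if $E\circ E$ is a linear combination of $E_0$, $E$ and at most one other minimal idempotent;
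* *three-term recurrent* (TTR) if, for some $\beta$, the number $\sigma_{i-1}-\beta\sigma_i+\sigma_{i+1}$ is independent of $i$ for $1\le i\le d-1$;
* *nondegenerate* if $\sigma_i\ne1$ for $1\le i\le d$.

**Previous results.** The theorem of [JTZ] says that, for $d\ge3$, $E$ is Q-polynomial if and only if it has all three properties. For bipartite graphs, Lang [La] showed that TTR can be omitted. Pascasio's characterization [Pa] and Hanson's version for Leonard pairs [Ha] both assume the full recurrence. Terwilliger [T2] characterized the Q-polynomial property by equality in an inequality involving cosines and intersection numbers. See [DKT, §5.4] for a survey. I know of no earlier weakening of the hypotheses of [JTZ] for general Γ.

For $d\ge 4$ put
$$\varepsilon=(1-\sigma_3)(\sigma_2-\sigma_3)-(\sigma_1-\sigma_2)(\sigma_1-\sigma_4).$$
Eliminating $\beta$ from the TTR condition gives $d-3$ equations, the first of which is $\varepsilon=0$.

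**Theorem 1.** *Let $d\ge4$ and let $E$ be nondegenerate. The following are equivalent.*

*(a) $E$ is Q-polynomial.*

*(b) $E$ is a tail and $\varepsilon=0$.*

*(c) $E_0$, $E$, $E\circ E$ and $E\circ E\circ E$ lie in the span of four minimal idempotents.*

*Moreover, every nondegenerate tail satisfies $(\sigma_2-\sigma_3)(\sigma_3-\sigma_4)\,\varepsilon\ge0$, with equality if and only if it is Q-polynomial.*

**Theorem 2.** *Let $d\ge8$ and $k\ge3$, and let $E\neq E_0$ be any minimal idempotent. Each of (b) and (c) holds if and only if one of the following holds.*

1. *$E$ is Q-polynomial.*
2. *Γ is bipartite and $\theta=-k$.*
3. *Γ is the cube $H(d,2)$, the halved cube $\frac12H(2d,2)$, the Johnson graph $J(2d,d)$ or a doubled Odd graph, and $E$ is lifted from a Q-polynomial idempotent of the folded graph.*

Theorem 2 rests on the following classification.

**Theorem 3.** *Let Γ be antipodal with $d\ge8$ and $k\ge3$. Its folded graph is Q-polynomial if and only if Γ is $H(d,2)$, $\frac12H(2d,2)$, $J(2d,d)$ or a doubled Odd graph.*

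Terwilliger [T1] showed that the three-term recurrence of the folded graph extends to such a cover. This necessary condition underlies the "pseudoquotients" of [Le, BMO]. The classification was known when the folded graph is bipartite [Ca] or almost bipartite [LT], and covers of the classical families were treated in [BB]. Theorem 3 makes no such assumption.

The dodecahedron shows that $\varepsilon=0$ cannot be deleted from Theorem 1(b), and the Wells graph shows that Theorem 2 needs some bound on $d$ [JTZ, §4]. I do not classify the exceptions with $d\le7$. Extending Theorem 3 to $d=7$ would require settling the diameter-three family left open in [LT].

## 2. Preliminaries

Write $\partial$ for distance, $A_i$ for the distance matrices, $A=A_1$, and $\delta_i=\sigma_{i-1}-\sigma_i$. For a sequence $f$ put $(\mathcal Af)_i=c_if_{i-1}+a_if_i+b_if_{i+1}$. The cosine sequences are the eigenvectors of $\mathcal A$ with $f_0=1$. If $E$ is a tail, then $\mathcal A$ preserves the space of polynomials in $\sigma$ of degree at most 2.

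We use the following standard facts [BCN, JTZ].

**(F1)** The Krein parameters are nonnegative. Write $E=E_1$, and let $\Delta_E$ be the graph on $\{0,\dots,d\}$ in which distinct $i,j$ are adjacent if $q^1_{ij}\ne0$. The only neighbour of $0$ is $1$. The graph $\Delta_E$ is connected if and only if $E$ is nondegenerate. It is a path if and only if $E$ is Q-polynomial, and then the $\sigma_i$ are distinct and $E$ is TTR. For a vertex $p$ put $A^*=\operatorname{diag}(\sigma_{\partial(p,x)})$. For $i\neq j$, we have $E_iA^*E_j\ne0$ exactly when $i,j$ are adjacent.

**(F2)** We have $c_i\le c_{i+1}$, and $c_i\le b_j$ if $i+j\le d$. If $d\ge4$ and $c_2>1$, then $c_3>c_2$ [BCN, Theorem 5.4.1].

**(F3)** Let Γ be an antipodal $r$-cover of its folded graph $\bar\Gamma$, which has diameter $e=\lfloor d/2\rfloor$. Then $b_i=c_{d-i}$ for $i\ne e$, and $b_e=(r-1)c_{d-e}$. A cosine sequence $\rho$ of Γ either is lifted from $\bar\Gamma$, with $\rho_{d-i}=\rho_i$, or satisfies $\rho_i+(r-1)\rho_{d-i}=0$ for $i\le e$ [BCN, §4.2].

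**(F4)** If $k\ge3$ and $E$ is degenerate, then either Γ is bipartite and $\theta=-k$, or Γ is antipodal, $\sigma_d=1$, and $\sigma_i\ne1$ for $0<i<d$ [JTZ, Note 4.1].

We also use three classifications of Q-polynomial distance-regular graphs of valency at least 3.

* **[DT]** If the graph is dual bipartite (all $q^1_{jj}=0$) and has diameter $d\ge6$, it is $H(d,2)$, $\frac12H(2d,2)$ or $J(2d,d)$.
* **[LT]** If it is almost bipartite and has diameter at least 4, it is a folded cube or an Odd graph.
* **[MK]** If it has two Q-polynomial structures and diameter at least 4, it is a cube, halved cube, folded cube, Hermitian dual polar graph or Hadamard graph. All but the last have integral spectrum.

## 3. Proof of Theorem 1

In this section $d\ge4$ and $\sigma_1,\sigma_2,\sigma_3\ne1$. We use the vectors of Terwilliger's balanced set condition [T2].

Let $\bar x$ be column $x$ of $E$, scaled to unit length. Then $\langle\bar x,\bar z\rangle=\sigma_{\partial(x,z)}$ and $\sum_{w\sim x}\bar w=\theta\bar x$. Suppose $\partial(x,z)=h\in\{1,2,3\}$. Let $x_z^\pm$ be the sum of $\bar w$ over the neighbours $w$ of $x$ with $\partial(w,z)=h\pm1$. Let $\pi$ be the orthogonal projection onto $(\bar x-\bar z)^\perp$, and put
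$$U(x,z)=\pi(x_z^--z_x^-),\qquad V(x,z)=\pi(x_z^+-z_x^+).$$
Both are antisymmetric in $x,z$. We have $U=0$ for $h=1,2$ and $V=0$ for $h=1$.

For a sequence $\rho$ define
$$S_\rho(x,z)=\sum_{w\sim x}\rho_{\partial(w,z)}\bar w-\sum_{w\sim z}\rho_{\partial(w,x)}\bar w .$$
With $M=\sum_i\rho_iA_i$, the definitions give
$$\pi S_\rho(x,z)=(\rho_{h-1}-\rho_h)U-(\rho_h-\rho_{h+1})V,\qquad (AA^*M-MA^*A)_{xz}=\langle\bar p,S_\rho(x,z)\rangle.\tag{1}$$

Call $(x,y,z)$ a *geodesic triple* if $\partial(x,y)=1$, $\partial(y,z)=2$ and $\partial(x,z)=3$. For such a triple, $x_z^+-z_x^+$ has inner product $b_3(\sigma_2-\sigma_3)$ with $\bar y$ and $b_3(\sigma_1-\sigma_4)$ with $\bar x$. Hence
$$\langle V(x,z),\bar y\rangle=\frac{b_3\varepsilon}{1-\sigma_3},\qquad \langle U(x,z),V(x,z)\rangle=\frac{2c_3b_3\varepsilon}{1-\sigma_3}.\tag{2}$$

Call $E$ a *local tail* if there is a polynomial $N$ of degree at most 2 with $(\mathcal A\sigma^2)_i=N(\sigma_i)$ for $0\le i\le3$. Every tail is a local tail.

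**Lemma 4.** *Let $E$ be a local tail, and put*
$$\mathcal D=\frac1{2c_3}\operatorname*{avg}_{\partial(x,z)=3}\|U(x,z)\|^2+\frac1{2b_2}\operatorname*{avg}_{\partial(y,z)=2}\|V(y,z)\|^2.$$
*Then $\delta_3\mathcal D=\delta_4b_3\varepsilon/(1-\sigma_3)$.*

*Proof.* Write $S=S_\sigma$. By (1), and by taking the inner product with $\bar x$,
$$S(x,z)=\delta_hU-\delta_{h+1}V+t_h(\bar x-\bar z),\qquad t_h=\frac{\theta\sigma_1\sigma_h-N(\sigma_h)}{1-\sigma_h}.$$
Since $N(1)=\theta\sigma_1$, the number $t_h$ is an affine function of $\sigma_h$. Therefore
$$t_3(\sigma_1-\sigma_2)+t_2(\sigma_3-\sigma_1)+t_1(\sigma_2-\sigma_3)=0.$$
The sum $\sum_{w\sim x}\langle\bar w,\bar y\rangle\langle\bar w,\bar z\rangle$ is symmetric in $y,z$, so
$$\langle S(x,z),\bar y\rangle+\langle S(z,y),\bar x\rangle+\langle S(y,x),\bar z\rangle=0.$$
For a geodesic triple the terms in $t_h$ cancel, leaving
$$\delta_3\langle U(x,z),\bar y\rangle+\delta_3\langle V(y,z),\bar x\rangle=\delta_4\langle V(x,z),\bar y\rangle .$$
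Average over all geodesic triples. By antisymmetry the left side becomes $\delta_3\mathcal D$, and (2) gives the right side. ∎

**Lemma 5.** *Let $E$ be a local tail with $\delta_3\ne0$ and $\varepsilon=0$. Then $\delta_2\neq0$, and $U=0$ at distance 3. With $\beta+1=(1-\sigma_3)/\delta_2$ and some constant $f_2$,*
$$\delta_{i-1}+\delta_{i+1}=\beta\delta_i\qquad(2\le i\le d-1),\tag{3}$$
$$\delta_{i-1}a_{i-1}-(\delta_i+\delta_{i+1})a_i+\delta_{i+2}a_{i+1}=f_2(\delta_i+\delta_{i+1})\qquad(2\le i\le d-2).\tag{4}$$
*If $E$ is also nondegenerate, it is Q-polynomial.*

*Proof.* The definition of $\varepsilon$ gives $\delta_2\ne0$, and Lemma 4 gives $\mathcal D=0$. Thus $x_z^--z_x^-=c_3(\beta+1)^{-1}(\bar x-\bar z)$ at distance 3. Taking the inner product with $\bar p$, where $\partial(p,z)=\partial(p,x)+3$, gives (3).

Apply (1) to $M=A^2$, that is, to $\rho=(k,a_1,c_2,0,\dots,0)$. Since $\mathcal D=0$, the vector $S_\rho(x,z)$ is a multiple of $\bar x-\bar z$. The multiplier depends only on $\partial(x,z)$, equals $c_2c_3/(\beta+1)$ at distance 3, and is zero at larger distances. Hence
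$$(\beta+1)(AA^*A^2-A^2A^*A)=A^*f(A)-f(A)A^*\tag{5}$$
for a monic cubic $f(t)=t^3+f_2t^2+\cdots$.

On functions of $\partial(p,\cdot)$, the matrices $A$ and $A^*$ act as $\mathcal A$ and $\operatorname{diag}(\sigma_i)$. The $(i-1,i+1)$ entry of (5), divided by $b_{i-1}b_i$ and simplified by (3), is (4).

If $i,j$ are adjacent in $\Delta_E$, multiplying (5) by $E_i$ and $E_j$ gives
$$(\beta+1)\theta_i\theta_j=\frac{f(\theta_j)-f(\theta_i)}{\theta_j-\theta_i}.$$
This is a monic quadratic equation for $\theta_j$, so all degrees in $\Delta_E$ are at most 2. If $\Delta_E$ is connected, it is therefore a path. ∎

**Lemma 6.** *If $j$ lies on no cycle of $\Delta_E$ and $\rho$ is the cosine sequence of $E_j$, then $(\rho_2-\rho_3)U=(\rho_3-\rho_4)V$ at distance 3.*

*Proof.* Each component of $\Delta_E-j$ contains at most one neighbour of $j$. Put $r_i=-\theta_l$ if the component of $i$ contains the neighbour $l$. Put $r_i=0$ for all other $i$, including $i=j$. With $M=\sum r_iE_i$,
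$$AA^*E_j-E_jA^*A=A^*M-MA^*,$$
as one sees by multiplying on both sides by minimal idempotents. This holds for every base vertex $p$. By (1), $S_\rho(x,z)$ is a multiple of $\bar x-\bar z$, which is the claim. ∎

**Lemma 7.** *Let $E$ be a nondegenerate tail. Then $\sigma_1\ne\sigma_2$ and $\sigma_2\ne\sigma_3$. If $\mathcal A$ also preserves the polynomials in $\sigma$ of degree at most 3, then $\sigma_2\ne\sigma_4$.*

*Proof.* Write $[g]_i=(\mathcal Ag(\sigma))_i$. If $\sigma_i=\sigma_j$, then $[g]_i=[g]_j$ whenever $\deg g\le2$, and also for $\deg g=3$ under the extra hypothesis. Put $F=(t-\sigma_1)(t-\sigma_2)$, so that $[F]_1=F(1)\ne0$.

If $\sigma_1=\sigma_2$, then $g=(t-\sigma_1)(t-\sigma_3)$ has $[g]_1\ne0=[g]_2$, a contradiction.

Suppose $\sigma_2=\sigma_3$. Comparing positions 2 and 3 for $(t-\sigma_2)(t-\sigma_4)$ gives $\sigma_4=\sigma_1$. Comparing them for $t-\sigma_2$ then gives $b_3=c_2$. From $[F]_4=[F]_1\ne0$ we get $d\ge5$ and $\sigma_5\ne\sigma_2$.

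* Let $d=5$. The quantity $[(t-\sigma_i)(t-\sigma_1)]_i$ is a polynomial of degree at most 2 in $\sigma_i$. It vanishes at the three distinct values $\sigma_0,\sigma_2,\sigma_5$ and is positive at $\sigma_1$. This is impossible.
* Let $d\ge6$. Then $c_3\le b_3=c_2$, so $b_3=c_2=1$ by (F2). Lemma 6 with $j=1$ gives $V=0$ at distance 3. As $\sigma_1=\sigma_4$, this means $x_z^+=z_x^+$. Take $x,z$ to be the second and fifth vertices of a geodesic of length 5. Its two ends then have the same vector, so $\sigma_5=1$, a contradiction.

Finally suppose $\sigma_2=\sigma_4$, under the extra hypothesis. We have $\sigma_1\ne\sigma_3$, since otherwise $[F]_1=[F]_3=0$. So $g=(t-\sigma_2)(t-\sigma_3)$ has $[g]_4=[g]_2\ne0$, whence $d\ge5$. Comparing positions 2 and 4 for $(t-\sigma_5)g$ gives $\sigma_5=\sigma_1$. Now $[F]_5\ne0$, so $d\ge6$. Comparing positions 1 and 5 for $(t-\sigma_6)F$ gives $\sigma_6=1$, a contradiction. ∎

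**Proof of Theorem 1.** By (F1), (a) implies (b) and (c). By Lemmas 5 and 7, (b) implies (a).

Assume (c). Since Krein parameters are nonnegative, at most four vertices of $\Delta_E$ lie within distance 3 of $0$. The graph $\Delta_E$ is connected and has at least five vertices. After relabelling, it therefore begins with a path $0,1,2,3$ in which $1$ and $2$ have degree 2. So $E$ is a tail, the cosine sequence of $E_2$ has degree exactly 2 in $\sigma$, and $\mathcal A$ preserves the polynomials in $\sigma$ of degree at most 3. Lemma 6 for $j=1,2$ gives, at distance 3,
$$\delta_3U=\delta_4V,\qquad \delta_3(\sigma_2+\sigma_3)U=\delta_4(\sigma_3+\sigma_4)V.$$
Hence $\delta_3(\sigma_2-\sigma_4)U=0$. Lemma 7 gives $U=0$, and (2) gives $\varepsilon=0$. So (b) holds.

For a nondegenerate tail, Lemma 4 gives $b_3\delta_3\delta_4\varepsilon=(1-\sigma_3)\delta_3^2\mathcal D\ge0$. Equality forces $U=0$ by Lemma 7, hence $\varepsilon=0$, hence (a). The converse is clear. ∎

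## 4. Proof of Theorem 3

The four families have Q-polynomial folded graphs [BCN, Chapters 8, 9].

Conversely, let Γ be an antipodal $r$-cover with $e=\lfloor d/2\rfloor\ge4$ and $k\geq 3$. Let $E$ be lifted from a Q-polynomial idempotent of $\bar\Gamma$. Then $E$ is a tail, $\varepsilon=0$, the numbers $\sigma_0,\dots,\sigma_e$ are distinct, and $\delta_{d+1-i}=-\delta_i$. In particular Lemma 5 applies.

We will construct a cosine sequence $\alpha$ of Γ that is not lifted from $\bar\Gamma$, and apply the Krein conditions to $\alpha^2$.

### Step 1. β is an integer and $|\beta|\ge2$

For a geodesic triple $(x,y,z)$, let $m$ be the number of neighbours of $y$ in $\Gamma(x)\cap\Gamma_2(z)$. Let $n$ be the number of vertices of $\Gamma_2(x)\cap\Gamma(z)$ at distance 2 from $y$. The equation $\langle U(x,z),\bar y\rangle=0$ reads
$$1+m\sigma_1+(c_3-1-m)\sigma_2-c_2\sigma_1-n\sigma_2-(c_3-c_2-n)\sigma_3=\frac{c_3\delta_2}{\beta+1}.$$
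By (3) this is
$$\delta_2\Big(\frac{c_3}{\beta+1}+c_2-\beta-1-m\Big)=\delta_3(c_3-c_2-1-n).\tag{6}$$
We have $\delta_{e+1}=0$ for odd $d$ and $\delta_{e+1}=-\delta_e$ for even $d$. By (3), $\delta_{e-j}/\delta_e$ is thus a monic integer polynomial in $\beta$ of degree $j$. Multiplying (6) by $(\beta+1)/\delta_e$ shows that $\beta$ is an algebraic integer.

If $\theta$ were irrational, a Galois conjugate would give a second Q-polynomial structure on $\bar\Gamma$. By [MK], $\bar\Gamma$ would be a Hadamard graph, with $b_3=1<c_2$. This contradicts (F2) for Γ. So $\theta$ and the $\sigma_i$ are rational, and $\beta\in\mathbb Z$.

The values $\beta=-1,0,1$ would give $\sigma_3=1$, $\sigma_4=1$, $\sigma_6=1$ respectively. So $|\beta|\ge2$. If $d$ is even, then also $\beta\ne-2$, since otherwise $\sigma_{e-2}=\sigma_e$.

### Step 2. The case of odd $d$ with $\beta\le-2$

Extend $\sigma$ to all integer indices by (3). Then $\sigma_{i-1}+\sigma_{i+1}$ is affine in $\sigma_i$, and $\sigma_{i-1}\sigma_{i+1}$ is quadratic in $\sigma_i$ by [JTZ, Lemma 3.1]. Hence
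$$-a_i\delta_i\delta_{i+1}=(\mathcal A\sigma^2)_i-\theta\sigma_i(\sigma_{i-1}+\sigma_{i+1})+k\sigma_{i-1}\sigma_{i+1}$$
is a polynomial of degree at most 2 in $\sigma_i$. It vanishes for $i=0$ and $i=e$, so it equals $g(\sigma_i-1)(\sigma_i-\sigma_e)$ for a constant $g$.

The numbers $\delta_1,\dots,\delta_e$ alternate in sign and strictly decrease in absolute value. So $\sigma_1-\sigma_e$ and $\sigma_2-\sigma_e$ have opposite signs, and $a_1,a_2\ge0$ forces $g=0$. Thus $a_i=0$ for $i<e$.

Now (4) at $i=2$ gives $f_2=0$, and at $i=e$ gives $a_e+a_{e+1}=0$. So Γ is bipartite. Since $d$ is odd, Γ is the bipartite double of the almost bipartite graph $\bar\Gamma$. By [LT], Γ is a cube or a doubled Odd graph.

### Step 3. The intersection numbers

The remaining cases are $\beta\ge2$, and $\beta\le-3$ with $d$ even. We treat $\beta=2$ in Step 6. Otherwise write $\beta=q+q^{-1}$ with $q$ real, so that $|q|\ge(3+\sqrt5)/2$. Put
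$$\omega=q^{-d},\quad s(u)=u^{-1}+\omega u,\quad u^*=(\omega u)^{-1},\quad s_i=s(q^i),\quad \nabla_\pm=s(q^{\pm1}u)-s(u).$$
By (3) and symmetry, $\sigma_i$ is a nonconstant affine function of $s_i$. Also
$$s_i-s_j=(q^{-i}-q^{-j})(1-\omega q^{i+j}).$$

Since $E$ is a tail, there are polynomials $L_j$ of degree at most $j$ such that $c_i\nabla_-^j+b_i\nabla_+^j=L_j(s)$ at $u=q^i$, for $0\le i\le d$ and $j=1,2$. Define
$$b(u)=\frac{L_2(s)-\nabla_-L_1(s)}{\nabla_+(\nabla_+-\nabla_-)}=\frac{P(u)}{(1-\omega u^2)(1-q\omega u^2)},\qquad\deg P\le4.$$
At $u=q^i$, the numerator is $b_i$ times the denominator. The denominator vanishes only for $i=e$. Hence $P(q^e)=P(q^d)=0$. Moreover $b(q^i)=b_i$ for $i\ne e$, and $b(q^{d-i})=c_i$ for $i\ne d-e$. We claim that
$$2b(q^e)=b_e+c_{d-e}=rc_{d-e}.\tag{7}$$

For even $d$, evaluate the identity $b(u^*)\nabla_-+b(u)\nabla_+=L_1(s)$ at $u=q^e$.

For odd $d$, put $\hat a(u)=k-b(u)-b(u^*)$. Then $\hat a\nabla_+\nabla_-$ is a polynomial of degree at most 2 in $s$, so its second divided difference at $s(u/q),s(u),s(qu)$ is constant. This identity of rational functions says that the numbers $\hat a(q^i)$ satisfy (4) with some constant in place of $f_2$. They agree with $a_i$ for $i<e$, so $i=2$ shows that the constant is $f_2$. Taking $i=e$ gives $a_e+a_{e+1}=2\hat a(q^e)$, which is (7).

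Thus $b(q^i)>0$ for $0\le i<d$. With $\kappa=2(d-e)-1$ we can write
$$b(u)=\frac{(1-\omega u)\,N(u)}{(1+q^{-e}u)(1-q^{-\kappa}u^2)},\qquad \deg N\le2.$$
The signs of the denominator force $N$ to have a root strictly between $q^{d-e-1}$ and $q^{d-e}$ if $q>1$, and strictly between $q^{e-1}$ and $q^{e+1}$ if $q<-1$. Call this root $1/C$, and put
$$N(u)=(1-Cu)\ell(u),\qquad \ell(u)=\ell_0+\ell_1u,\qquad\gamma=Cq^{d-e-1}.$$
Then
$$q^{-1}<\gamma<1\ \text{ if }q>1,\qquad q^{-2}<\gamma<1\ \text{ if }q<-1.\tag{8}$$
At each $q^i$, the factor $1-Cu$ has the sign of the denominator. So $\ell>0$ on the convex hull of $\{q^i:0\le i<d\}$. In particular,
$$\ell(\gamma q^j)>0\qquad(1\le j\le2e-1).\tag{9}$$

### Step 4. The cosine sequence α

Define a rational function $\varphi$, with common factors cancelled, by
$$\varphi(u)=\frac{(q^{-e}-q\omega u)(C-q\omega u)}{q\omega(1-q^{-e}u)(1-Cu)}=1+\frac{(\gamma-1)(1-q\omega u^2)}{(1-q^{-e}u)(1-Cu)}.$$
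Then $\varphi(u/q)\varphi(u^*)=1$ and
$$b(u)(\varphi(u)-1)=(\gamma-1)\frac{(1-\omega u)\ell(u)}{1-\omega u^2}.$$
Adding the same expression at $u^*$ gives
$$b(u)(\varphi(u)-1)+b(u^*)(\varphi(u^*)-1)=(\gamma-1)\ell(1).\tag{10}$$

Put $\alpha_0=1$ and $\alpha_{i+1}=\varphi(q^i)\alpha_i$ for $i<e$. Put $\alpha_{d-i}=-\alpha_i/(r-1)$ for $i\le e$. This is consistent, because $\alpha_e=0$ when $d$ is even. We claim that $\alpha$ is a cosine sequence of Γ, with eigenvalue
$$\theta_\alpha=k+(\gamma-1)\ell(1)<k.$$
For $i<e$ the eigenvalue equation is (10). For $i=e$ and even $d$, it follows from (F3). For $i=e$ and odd $d$, it is again (10), because $\varphi(q^e)=-1$ and $b_e(\alpha_{e+1}-\alpha_e)=-2b(q^e)\alpha_e$ by (7). The equations for $i>e$ follow by (F3).

By the Krein conditions, $\alpha^2$ is a nonnegative combination of cosine sequences of Γ. Applying the map $f\mapsto(f_i+(r-1)f_{d-i})_{i\le e}$ and using (F3), we obtain:

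**(K)** *$(\alpha_i^2)_{i\le e}$ is a nonnegative combination of cosine sequences of $\bar\Gamma$.*

### Step 5. Newton expansions

Put $\tau_n(s)=\prod_{j<n}(s-s_j)$. On functions of $s$, consider the Askey–Wilson operator
$$\mathcal Lf=b(u)\big(f(qu)-f(u)\big)+b(u^*)\big(f(u/q)-f(u)\big).$$
At $s_0,\dots,s_e$ it agrees with the operator $\mathcal A-k$ of $\bar\Gamma$, by (7).

The function $\mathcal L\tau_n$ is invariant under $u\mapsto u^*$, and its apparent poles at nonzero $u$ cancel. So it is a polynomial in $s$ of degree at most $n$. Letting $u\to0$ shows that its coefficient of $s^n$ is $\lambda_n=(q^{-n}-1)\ell(\gamma q^n)$. Evaluating at $s_0,\dots,s_n$ now gives, for $n<e$,
$$\mathcal L\tau_{n+1}=\lambda_{n+1}\tau_{n+1}+\psi_n\tau_n,$$
$$\psi_n=b_n\frac{\tau_{n+1}(s_{n+1})}{\tau_n(s_n)}=q^{-n}(q^{-n-1}-1)(1-q^{n-e})(1-Cq^n)\ell(q^n).$$
We have $\lambda_j-\lambda_n=(q^{-j}-q^{-n})\ell(\gamma q^{j+n})$. So the cosine sequences of $\bar\Gamma$ are $\sum_{n\le j}p_{j,n}\tau_n$ for $0\le j\le e$, where $p_{j,0}=1$ and
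$$\frac{p_{j,n+1}}{p_{j,n}}=\frac{(1-q^{n-j})\,\ell(\gamma q^{j+n})}{(1-q^{-n-1})(1-q^{n-e})(1-Cq^n)\,\ell(q^n)}>0\qquad(n<j).\tag{11}$$
Positivity follows from (8) and (9).

Put $\xi=C^2/(q\omega)$. This is $\gamma^2$ for odd $d$ and $q\gamma^2$ for even $d$. The $q$-Pfaff–Saalschütz formula [GR, (1.7.2)] gives
$$H_i:=\xi^i\frac{(q\omega/C;q)_i^2}{(C;q)_i^2}=\sum_{n=0}^i\frac{(q^{-i};q)_n(\omega q^i;q)_n(\xi;q)_n}{(q;q)_n(C;q)_n^2}\,q^n .$$
Equivalently, $H_i=\sum_n h_n\tau_n(s_i)$, where $h_0=1$ and
$$h_{n+1}=\frac{1-\xi q^n}{(1-q^{-n-1})(1-Cq^n)^2}\,h_n.\tag{12}$$

Comparing $H_{i+1}/H_i$ with $\varphi(q^i)^2$ shows that, for $i\le e$, we have $\alpha_i^2=H_i$ if $d$ is odd, and $(s_0-s_e)\alpha_i^2=(s_i-s_e)H_i$ if $d$ is even. In each case write the right side as $\sum_{n\le e}g_n\tau_n(s_i)$. By (K) and (11),
$$g_n\ge0\qquad(0\le n\le e).$$

For odd $d$ we have $g_n=h_n$. For even $d$ and $1\le n\le e$, put $a=q^{-e}$ and $z=q^{n-e}$. Then (12) gives
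$$g_n=h_{n-1}+(s_n-s_e)h_n=\frac{(1-\gamma)W_n}{(1-q^{-n})(1-\gamma z)^2}\,h_{n-1},\tag{13}$$
where
$$W_n=(1+\gamma)(1+az)-2a-2\gamma z=2\gamma(1-a)(1-z)+(1-\gamma)(1-2a+az).$$
Since $|a|<1/3$ and $|z|\le1$, we have $W_n>0$. Therefore
$$h_n\ge0\quad\text{for } n\le e\ \ (d\text{ odd}),\qquad h_n\ge0\quad\text{for } n\le e-1\ \ (d\text{ even}).\tag{14}$$

### Step 6. The case $\beta\ge2$

Let $q>1$. If $d$ is odd, then $q^{-2}<\xi<1$, and $h_2,h_3\ge0$ force $\xi=q^{-1}$. If $d$ is even, then $q^{-1}<\xi<q$, and $h_1,h_2\ge0$ force $\xi=1$. In both cases $\gamma=q^{-1/2}$. The definition of $\varphi$ then gives
$$\alpha_i=\frac{q^{(d-2i)/4}-q^{-(d-2i)/4}}{q^{d/4}-q^{-d/4}}\qquad(0\le i\le e).\tag{15}$$

For $\beta=2$, carry out Step 3 in the variable $i$, with $s_i=-i(d-i)$ and $i^*=d-i$. This gives (7) and
$$b(i)=\frac{(d-i)(\nu-i)\tilde\ell(i)}{2(\kappa-2i)},\qquad \nu=d-e-1+y,\quad 0<y<1,$$
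with $\tilde\ell$ affine and positive on $[0,d-1]$. In the algebraic identities of Steps 4 and 5, put $C=q^{-\nu}$ and $\ell(u)=(q-1)^{-1}\tilde\ell\big(\frac{u-1}{q-1}\big)$, replace $s$ by $(s-s_0)/(q-1)^2$, and let $q\to1$. This yields the corresponding identities for $\beta=2$. The multipliers in (11), (12), (13) become, respectively,
$$\frac{(j-n)\tilde\ell(j+n-y)}{(n+1)(e-n)(\nu-n)\tilde\ell(n)},\qquad\frac{2\nu-d+1-n}{(n+1)(\nu-n)^2},\qquad\frac{y\,(2e(e-n)+ny)}{n(e-n+y)^2}.$$
The first and third are positive, so (14) holds again. It forces $y=1/2$. Hence $\alpha_i=1-2i/d$ for $i\le e$, which is the limit of (15).

Thus, for every $\beta\ge2$, the sequence $\alpha_0,\dots,\alpha_e$ is strictly decreasing and three-term recurrent, and $\alpha_i^2$ is a nonconstant affine function of $\sigma_i$ for $i\le e$. Since $e\ge4$, the idempotent belonging to $\alpha$ is a local tail with $\varepsilon=0$. It is nondegenerate, because $\alpha_i<0$ for $i>e$. By Lemma 5 it is Q-polynomial.

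The recurrence now extends (15) to all $i\le d$. So $\alpha_{d-i}=-\alpha_i$ and $r=2$. Let $k_i=|\Gamma_i(x)|$. By (F3), $\sum_ik_i\alpha_i\rho_i^2=0$ for every cosine sequence $\rho$. This says that the Q-polynomial structure is dual bipartite. By [DT], Γ is $H(d,2)$, $\frac12H(2d,2)$ or $J(2d,d)$.

### Step 7. If $\beta\le-3$ and $d$ is even, then $\gamma=-1/q$

Put $R=-q$ and $t=\gamma R$, so that $t>1/R$. For $n=0,1,2,3$, the factors $1-\xi q^n$ in (12) are
$$1+t^2/R,\qquad1-t^2,\qquad1+t^2R,\qquad1-t^2R^2 .$$
The last one is negative. So (14) gives $t\le1$, and gives $t=1$ if $e\ge5$.

Suppose $e=4$ and $t<1$. Then $g_3>0$, and (K) gives $g_4/g_3\le p_{4,4}/p_{4,3}$. By (11)–(13), with $a=R^{-4}$, this says
$$(1-a)(1+t^2R)\le W_3\Lambda,\qquad\Lambda=\ell(\gamma q^7)/\ell(q^3).$$
Put $\mu=R^{-1}+2R^{-2}<0.674$. Then $W_3<1+t\mu-2a<(1-a)(1+t\mu)$, so
$$1+t^2R<(1+t\mu)\Lambda.\tag{16}$$
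Write $\ell(q^4z)=\ell_0(1+\lambda z)$, where $\ell_0>0$. Then $\Lambda=(1-\lambda tR^2)/(1-\lambda/R)$.

If $\lambda\ge0$, then $\Lambda\le1$, and (16) contradicts $tR>1>\mu$.

Let $\lambda<0$. From $\ell(q^6)>0$ we get $\Lambda<1+t$, so (16) gives $t(R-\mu)<1+\mu$. On the other hand,
$$b(q^4z)=\ell_0\frac{(1-az)(1+tz)(1+\lambda z)}{(1+z)(1+Rz^2)}.$$
Taking $z=R^{-4}$ and $z=-R^{-3}$, we find
$$\ell_0>b_0>b_1>\ell_0\,\frac{1+(1-t)/(R^3-1)}{1+R^{-5}}.$$
Hence $1-t<R^{-2}-R^{-5}<0.138$. It follows that $t(R-\mu)>0.862\cdot1.944>1.674>1+\mu$, a contradiction. So $t=1$.

### Step 8. The case $\beta\le-3$, $d$ even, is impossible

Put $B=-\beta\ge3$. By Step 7,
$$b(u)=\frac{(1-\omega u)\ell(u)}{1-q\omega u^2},\qquad b(u)+b((qu)^*)=\ell(1/q).\tag{17}$$
Taking $u=1$ and $u=q$ gives $k+1=\ell(1/q)=b_1+c_2$. So $c_2=a_1+2$.

*A bound on $c_2$.* Put $\Xi=-\ell(q)/q>0$. The formulas $\theta=k+\lambda_1$ and $\theta_\alpha=k+(\gamma-1)\ell(1)$ give $\theta+1=-\Xi$ and $\theta_\alpha+1=\Xi$. Also $\ell(1/q)+q^{-2}\ell(q^3)=B\Xi$, so $k+1<B\Xi$.

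Let $\eta$ be an eigenvalue of a local graph, with eigenvector orthogonal to the all-ones vector. For an eigenvalue $\theta'\ne k$ of Γ, positivity of the Gram matrix of the neighbours of a vertex gives $1+(1+\eta)(1+\theta')/b_1\ge0$ (see [BCN, Theorem 4.4.3]). Using $\theta'=\theta$ and $\theta'=\theta_\alpha$,
$$|1+\eta|\le b_1/\Xi<B.\tag{18}$$
Add $I$ to the local adjacency matrix, square, and take the trace:
$$k(a_1+1)\le(a_1+1)^2+(k-1)b_1^2/\Xi^2.$$
So $a_1+1\le(k-1)b_1/\Xi^2<B^2$. Therefore $2\le c_2\le B^2$.

*A Diophantine equation.* Put $\hat c_i=b(q^{d-i})$, which equals $c_i$ for $i<e$. By (17), $v_i:=\hat c_i\delta_i$ is proportional to $(q^i-1)\ell(q^{d-i})$. Hence $v_0=0$ and
$$v_{i+3}=v_i+(\beta+1)(v_{i+2}-v_{i+1}).\tag{19}$$
For $i=0$ this reads $\big(c_3/(\beta+1)-1\big)\delta_3=(c_2-\beta)\delta_2$. Use this to eliminate $c_3$ from (6). By (3) we have $\delta_2^2-\beta\delta_2\delta_3+\delta_3^2=(\beta+2)\delta_e^2$, and the result simplifies to
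$$n+m\Big|\frac{\delta_2}{\delta_3}\Big|=(c_2+B)(B-2)\frac{\delta_e^2}{\delta_3^2}.\tag{20}$$
This holds for every geodesic triple. Its left side is either $0$ or at least $1$.

If $e\ge5$, then $|\delta_3/\delta_e|\ge B^2-B-1$. The right side of (20) is then positive and at most $B(B^2-B-2)/(B^2-B-1)^2<1$, a contradiction.

So $e=4$, and (20) becomes
$$n(B-1)^2+m(B^3-2B^2+1)=(c_2+B)(B-2)\le B^3-B^2-2B.$$
This forces $m\le1$.

Suppose $m=1$ for some triple. The inequality gives $n=0$. Reduction modulo $B-2$ gives $B=3$, and then $c_2=7$. Up to a common factor, $(\delta_1,\dots,\delta_5)=(-13,5,-2,1,-1)$. By (19), $(\hat c_1,\dots,\hat c_5)=(1,7,48,249,655)$. By (17), $k+1=\hat c_4+\hat c_5=904$, so $b_1=897$ and $b_2=856$. But then $k_3=903\cdot897\cdot856/(7\cdot48)$ is not an integer.

So $m=0$ for every triple, and $(B-1)^2$ divides $c_2+B$. No two vertices at distance 2 have adjacent common neighbours, since extending to distance 3 would give a triple with $m\geq1$. So each local graph is a disjoint union of at least two cliques, and (18) applies with $\eta=a_1$. Hence $c_2\le B$, and $B+2\le c_2+B\le2B$. For $B\ge3$ this range contains no multiple of $(B-1)^2$.

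This contradiction completes the proof of Theorem 3. ∎

## 5. Proof of Theorem 2

In cases 1 and 3, conditions (b) and (c) hold by (F1), applied to Γ or to $\bar\Gamma$. In case 2 they hold because $\sigma_i=(-1)^i$.

Conversely, assume (b) or (c). If $E$ is nondegenerate, Theorem 1 gives case 1. Otherwise, by (F4), either case 2 holds, or Γ is antipodal and $E$ is lifted from a nondegenerate idempotent $\bar E$ of $\bar\Gamma$. In the latter case $\bar\Gamma$ has diameter at least 4, and $\bar E$ inherits (b) or (c). By Theorem 1, $\bar E$ is Q-polynomial, and Theorem 3 gives case 3. ∎
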